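\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\oM}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cD}{\mathcal{D}}

\title{Rational equivalence on moduli spaces of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stable map to a nonsingular complex projective variety $X$ defines a $1$-cycle on $X$ and a point of a moduli space. We compare rational equivalence for the two. Two pointed stable maps are joined by a chain of rational curves in the moduli space, after the same tail has been attached to both at the marking, if and only if they have the same classes in the Chow group of $1$-cycles and in the $K$-theory of $X$. The result is a counterpart for rational equivalence of a theorem of Koll\'ar and Tian on algebraic equivalence.

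For a rationally connected threefold, the Abel-Jacobi map of a space of curves need not have rationally connected fibres. We prove that the failure always disappears after stabilization: once a suitable fixed tail is attached, two curves of given genus and class are joined by a chain of rational curves exactly when their Abel-Jacobi invariants agree. For cubic hypersurfaces and other iterated conic bundles, we prove a version with rational coefficients in which the tail has genus $0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moduli of stable maps}

Let $X$ be a nonsingular connected projective variety over $\CC$, and fix a point $x\in X$. A \emph{rooted curve} is a stable map
$$f:(C,p)\to X\,,\qquad f(p)=x\,.$$
The marking $p$ is the \emph{root}. Rooted curves of genus $g$ and class $\beta\in H_2(X,\ZZ)$ are parametrized by a fibre
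$$\oM_{g,\beta}\subset \oM_{g,1}(X,\beta)$$
of the evaluation map on the coarse moduli space.\footnote{We also allow a contracted $\PP^1$ with one or two markings, so $\oM_{0,0}$ is a point. Unstable maps always stand for their stabilizations.} Two rooted curves are \emph{$R$-equivalent}, written
$$f\sim f'\,,$$
if they are joined by a chain of rational curves in $\oM_{g,\beta}$.

A rooted curve has two basic invariants,\footnote{Chow groups have $\ZZ$-coefficients unless a subscript $\QQ$ appears.}
\begin{equation}\label{invariants}
f_*[C]\in A_1(X)\,,\qquad [Rf_*\OO_C]\in K_0(X)\,.
\end{equation}
Both depend only upon the class of the moduli point in $A_0(\oM_{g,\beta})$. Our question is to what extent the converse holds. For moduli spaces of stable sheaves on $K3$ surfaces, Marian and Zhao \cite{MZ} proved that the class of a point is determined by the Chern character of the sheaf in the Chow ring. For stable maps, the moduli of the domain intervene. If $X$ is a point, the invariants \eqref{invariants} record only the genus, while $\oM_{g,1}$ is not rationally connected for large $g$ by \cite{HM,EH}.

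\subsection{Attaching a tail}

Given rooted curves $f$ and $h$, we attach their roots to two points of a contracted $\PP^1$ and take a third point as the new root. We denote the result by
$$f\vee h$$
and call $h$ the \emph{tail}. Our first result states that the invariants \eqref{invariants} are the only ones which survive the attachment of tails.

\begin{theorem}\label{main}
For $f,f'\in\oM_{g,\beta}$ with domains $C,C'$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f_*[C]=f'_*[C']$ in $A_1(X)$ and $[Rf_*\OO_C]=[Rf'_*\OO_{C'}]$ in $K_0(X)$,
\item[(ii)] for some rooted curve $h$, the moduli points of $f\vee h$ and $f'\vee h$ are rationally equivalent $0$-cycles,
\item[(iii)] for some rooted curve $h$, we have $f\vee h\sim f'\vee h$.
\end{enumerate}
\end{theorem}

No positivity is required of $X$, and $f$ and $f'$ need not lie in the same connected component. The condition in $K$-theory cannot be omitted. For example, the three connected \'etale double covers of an elliptic curve have the same genus and the same cycle, but are distinguished by $\det f_*\OO_C$.

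The $R$-equivalence classes of rooted curves form a commutative monoid under $\vee$. Let $\sG(X)$ be the group completion. Condition (iii) says that $f$ and $f'$ have the same class in $\sG(X)$. We will deduce Theorem \ref{main} from a calculation of the group.

\begin{theorem}\label{group}
There is an exact sequence
$$0\to A_0(X)\to \sG(X)\to A_1(X)\to 0\,.$$
The second map sends $f$ to $f_*[C]$. The image of a point $y\in X$ is the change of class caused by attaching a nodal rational curve of arithmetic genus $1$ contracted to $y$.
\end{theorem}

The closest earlier result is due to Koll\'ar and Tian \cite[Theorem 1]{KT}. Over any algebraically closed field, they prove that maps with \emph{algebraically} equivalent cycles become deformation equivalent after a common curve is added. The deformation is over a connected curve whose genus is not controlled, and the added curve is attached at several nodes which depend upon the map. In Theorem \ref{main}, the base is a chain of rational curves and the tail is attached at one prescribed point. Two of their devices are used below: complete intersection curves as connecting pieces, and the degeneration of covers of a curve $Z$ inside $Z\times\PP^1$. In topology, the stabilization of spaces of surfaces mapping to a fixed target was studied by Cohen and Madsen \cite{CM}.

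\subsection{Rationally connected threefolds}

Let $X$ be a rationally connected threefold with intermediate Jacobian $J(X)$. The Abel-Jacobi map of a space of curves on $X$ contracts all rational curves. A well-known question asks when it is the maximal rationally connected fibration, see \cite{Ca,HRS,V2}. The answer is positive for curves of degree at most $5$ on cubic threefolds \cite{HRS,IM,MT}, and Castravet \cite{Ca} studied the parallel question for rational curves on moduli spaces of rank $2$ bundles. In general the answer is negative. Voisin \cite{V3} found unirational threefolds, the resolutions of very general quartic double solids with $7$ nodes, for which \emph{no} family of $1$-cycles maps onto $J(X)$ with rationally connected general fibre.

After stabilization, the answer is positive for every rationally connected threefold, every genus, and every class. Moreover, one tail serves for the whole moduli space.

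\begin{theorem}\label{threefold}
Let $X$ be a rationally connected threefold. For every $(g,\beta)$, there is a rooted curve $h$ such that, for all $f,f'\in\oM_{g,\beta}$,
$$f\vee h\sim f'\vee h\quad\Longleftrightarrow\quad \mathsf{AJ}\big(f_*[C]-f'_*[C']\big)=0\in J(X)\,.$$
\end{theorem}

The chains of rational curves lie in the larger moduli space. We make no claim about the fibres of the Abel-Jacobi map on $\oM_{g,\beta}$ itself.

\subsection{Rational curves}

The tails above have positive genus even when $g=0$. If $X$ is rationally connected, $A_1(X)$ is generated by rational curves by a result of Tian and Zong \cite{TZ}, so we can ask for an argument entirely in genus $0$. For algebraic equivalence of $1$-cycles on such varieties, see \cite{KT} and the recent paper \cite{HW}.

Here we have only a partial answer. Define \emph{conic towers} to be the smallest class of nonsingular projective varieties which contains the point, is closed under birational equivalence, and contains $X$ whenever there is a morphism from $X$ to a conic tower with generic fibre a nonsingular conic. Examples are:
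\begin{itemize}
\item nonsingular cubic hypersurfaces of dimension at least $2$ (project from a line),
\item resolutions of nodal quartic double solids (project from a node),
\item quadric bundles of positive relative dimension over rational varieties (project the generic fibre from a general line).
\end{itemize}

\begin{theorem}\label{genus0}
Let $X$ be a conic tower, and let $f,f'\in\oM_{0,\beta}$ satisfy $f_*[C]=f'_*[C']$ in $A_1(X)_\QQ$.
\begin{enumerate}
\item[(i)] There are an integer $m\geq1$ and a rooted curve $h$ of genus $0$ for which
$$f^{\vee m}\vee h\ \sim\ f'^{\,\vee m}\vee h\,.$$
\item[(ii)] If $f$ and $f'$ lie in the same connected component of $\oM_{0,\beta}$, there is a rooted curve $h\in\oM_{0,\gamma}$ for which
$$[f\vee h]=[f'\vee h]\in A_0(\oM_{0,\beta+\gamma})_\QQ\,.$$
\end{enumerate}
\end{theorem}

The main step, Proposition \ref{presentation}, determines all relations in $A_1(X)_\QQ$ among the rational curves on a conic tower.

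\subsection{Plan of the paper}

Section \ref{basic} contains the basic constructions of rational curves in moduli spaces. In Section \ref{moving}, we show that markings and nodes can be moved freely once a tail is attached. Theorems \ref{main} and \ref{group} are proven in Section \ref{arbitrary}, and Theorem \ref{threefold} in Section \ref{uniform}. Section \ref{rational} treats genus $0$.

\section{Basic results about cycles and gluing}\label{basic}

\subsection{Invariants}

A function from the closed points of a projective scheme $M$ to an abelian group is \emph{linear} if its extension to $0$-cycles factors through $A_0(M)$. Equivalently, it kills principal divisors on all nonsingular projective curves mapping to $M$. Linear functions are constant on chains of rational curves. Two linear functions on a nonsingular projective curve which agree on a dense open set are equal.

\begin{lemma}\label{linear}
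The invariants \eqref{invariants} are linear functions on $\oM_{g,\beta}$.
\end{lemma}

\begin{proof}
Let $\phi$ be either invariant, and let $T\to\oM_{g,\beta}$ be a map from a nonsingular connected projective curve. The absolute Galois group of $\CC(T)$ has cohomological dimension $1$, so its extensions by finite groups split \cite{Se}. Hence, the generic point of $T$ lifts to the moduli stack, and we obtain a family of stable maps over a dense open set $U\subset T$.

Extend it to a flat projective family of curves over $T$ with a map to $X$. The invariant $\phi'(\tau)$ of the fibre over $\tau$ is the restriction of a fixed class on $T\times X$, so $\phi'$ is linear. Let $T'\to T$ be a finite cover over which the family on $U$ extends to a family of stable maps. The pullbacks of $\phi$ and $\phi'$ to $T'$ are both linear and agree over $U$. Therefore $\phi=\phi'$.
\end{proof}

The following consequence of Roitman's theorem is known, see \cite{Le}.

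\begin{lemma}\label{roitman}
The homomorphism $A_0(X)\to K_0(X)$ given by $[y]\mapsto[\OO_y]$ is injective.
\end{lemma}

\begin{proof}
Let $z$ lie in the kernel. By applying the Chern character, we see $z$ is torsion. Let $\mathcal P$ be the Poincar\'e bundle on $X\times\mathrm{Pic}^0(X)$. The homomorphism
$$K_0(X)\to\mathrm{Pic}(\mathrm{Pic}^0(X))\,,\qquad \xi\mapsto\det R\mathrm{pr}_{2*}(\mathrm{pr}_1^*\xi\otimes\mathcal P)$$
sends the class of a $0$-cycle of degree $0$ to its image in $\mathrm{Pic}^0(\mathrm{Pic}^0(X))=\mathrm{Alb}(X)$. So $z$ has trivial Albanese image. The Albanese map is injective on torsion by \cite{Ro}.
\end{proof}

\subsection{Diagrams}

We will also use curves with several markings. Then $R$-equivalence always refers to chains of rational curves along which the images in $X$ of all the markings are \emph{constant}. Since gluing defines morphisms of moduli spaces, $R$-equivalence is preserved by gluing two markings with the same image.

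A \emph{diagram} $\Delta$ consists of the following data:
\begin{enumerate}
\item[(i)] a map $f:Y\to X$ from a projective nodal curve, possibly disconnected,
\item[(ii)] finitely many \emph{edges} $(u,v)$, which are pairs of nonsingular points of $Y$ with $f(u)=f(v)$,
\item[(iii)] finitely many markings at nonsingular points of $Y$, the first of which is a root mapping to $x$.
\end{enumerate}
The markings and the ends of the edges are the \emph{special points}. They are allowed to coincide. An edge $(u,u)$ is a \emph{loop}.

To realize $\Delta$ as a map from a nodal curve, consider each point of $Y$ occupied by special points. Attach there a contracted nodal curve of genus $0$, the \emph{sprout}, and place these special points at distinct positions on the sprout. Then identify the two ends of every edge. We call $\Delta$ \emph{connected} if the result is connected. Since the moduli spaces of pointed genus $0$ curves are rationally connected, the $R$-equivalence class of a connected diagram does not depend upon the choice of the sprouts.

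Every marked curve is realized by a diagram with $Y$ nonsingular: take the normalization, with an edge for each node. The operation $\vee$ corresponds to the disjoint union of diagrams with a new edge between the two roots, one of which is kept as the root.

\begin{lemma}\label{slide}
Let $\Delta$ be a connected diagram with an edge between $u$ and $v$. Any other special point located at $u$ can be moved to $v$ without changing the $R$-equivalence class.
\end{lemma}

\begin{proof}
We may assume $u\neq v$. The sprouts at $u$ and $v$, joined by the node of the given edge, form a contracted curve of genus $0$. It is marked by the two points of attachment to $Y$ and by the remaining special points. The move changes only the moduli of this marked genus $0$ curve.
\end{proof}

A \emph{family of diagrams} over $T$ is a flat projective family of nodal curves with a map to $X$, in which the special points are sections through the smooth locus and the markings have constant images in $X$.

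\begin{lemma}\label{pencil}
Let $U\subset\PP^1$ be open, and let $T\to U$ be a finite, possibly ramified, Galois cover by a nonsingular connected curve. Suppose the Galois group $\Gamma$ acts on a family of connected diagrams over $T$, preserving the map to $X$ and each marking and permuting the edges. Then all the fibres are $R$-equivalent.
\end{lemma}

\begin{proof}
Let $H$ be the finite $\Gamma$-set of special points. By the primitive element theorem, there is an equivariant injection
$$z:H\to\CC(T)\,.$$
For each distinct section occupied by special points, take a copy of $\PP^1\times T$, to be attached along $\infty$, and place the special points on it at the positions given by $z$. All the sections involved can be made disjoint by repeatedly blowing up nonsingular points of fibres. After gluing, we obtain a family of nodal curves whose fibre over every $\tau\in T$ realizes the diagram at $\tau$. The generic fibre is isomorphic to its $\Gamma$-conjugates. Hence, the map from $T$ to the coarse moduli space factors through $U$.
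\end{proof}

We will apply Lemma \ref{pencil} as follows. Let $\cD\to U$ be a finite map from a nonsingular, possibly disconnected, curve. Suppose each point $c\in\cD$ determines algebraically some components and edges to be added to a diagram. For $t\in U$, add them for all points of the fibre $\cD_t$, counted with multiplicity. Over a Galois cover which splits $\cD$, the result is an equivariant family. So the $R$-equivalence class is independent of $t$.

\subsection{Connecting curves}

\begin{lemma}\label{connect}
Every finite subset $\Sigma\subset X$ has an open neighborhood $\Omega$ which carries a smooth projective family of connected $2$-pointed curves
$$(E_y,e^-,e^+)\to X\,,\qquad y\in\Omega\,,$$
with $e^-\mapsto x$ and $e^+\mapsto y$.
\end{lemma}

\begin{proof}
As in \cite{KT}, we use complete intersections. Fix distinct points $o^\pm\in\PP^2$ and a sufficiently ample line bundle on $X\times\PP^2$. The sections vanishing at $(x,o^-)$ and $(y,o^+)$ form a vector bundle as $y$ varies in $X$. For each $y\in\Sigma$, Bertini's theorem provides $\dim X+1$ such sections which cut out a nonsingular connected curve transversally. Extend these choices over an affine neighborhood of $\Sigma$, and shrink the neighborhood.
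\end{proof}

\section{Markings and nodes}\label{moving}

\subsection{Moving a marking}

A single point cannot move along a curve of positive genus in a rational family, but a divisor of large degree can. In the following result, the tail supplies the other points of the divisor.

\begin{proposition}\label{marking}
Let $\Delta$ be a connected diagram with $Y$ nonsingular, and let $q,q'\in Y$ have the same image $y\in X$. Let $\Delta_q$ and $\Delta_{q'}$ be obtained by adding a marking at $q$ and at $q'$. Then, for some rooted curve $h$,
$$\Delta_q\vee h\ \sim\ \Delta_{q'}\vee h\,.$$
\end{proposition}

\begin{proof}
Let $p$ be the root. The argument has three steps.

\vspace{8pt}
\noindent\textbf{Step 1.} For some $n$, there is a sequence of effective divisors
$$np=D_0\,,\ D_1\,,\ \ldots\,,\ D_s\geq q+q'$$
on $Y$ in which each term is obtained from the previous one either by a linear equivalence on one component, or by moving one point from one end of an edge to the other.

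Indeed, let $c,c'$ lie on a component of genus $g$. By Riemann-Roch, $(k+g)c$ is linearly equivalent to an effective divisor containing $kc'$. Since $\Delta$ is connected, we can start with a large multiple of $p$, pass from component to component, and deliver one point to $q$. With another large multiple of $p$, we deliver one point to $q'$.

\vspace{8pt}
\noindent\textbf{Step 2.} Apply Lemma \ref{connect} to the images of the supports of all the $D_i$. For an effective divisor $D$ with image in $\Omega$, define a diagram $\Delta_q(D)$ by adding, for every point $c$ of $D$ counted with multiplicity, a copy of $E_{f(c)}$ and the edges
$$(p,e^-)\quad\text{and}\quad(e^+,c)\,.$$
We claim $\Delta_q(D_i)\sim\Delta_q(D_{i+1})$. If a point crosses an edge, its connecting curve does not change, and Lemma \ref{slide} applies. In the case of a linear equivalence, remove the common part of $D_i$ and $D_{i+1}$. What remains are the fibres over $0$ and $\infty$ of a finite map from a component of $Y$ to $\PP^1$. The fibres map to $\Omega$ over an open set containing $0$ and $\infty$, and Lemma \ref{pencil} applies.

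In $\Delta_q(np)$, all the new edges meet $Y$ at the root. Therefore
$$\Delta_q\vee h_1\ \sim\ \Delta_q(np)\ \sim\ \Delta_q(D_s)\,,$$
where $h_1$ consists of $n$ copies of $E_x$, each attached at both $e^-$ and $e^+$ to a contracted $\PP^1$.

\vspace{8pt}
\noindent\textbf{Step 3.} The diagram $\Delta_q(D_s)$ contains two copies of the \emph{same} curve $E_y$, one attached to $q$ and one to $q'$. For an effective divisor $F$ on $E_y$, define $\Delta_q(D_s,F)$ by adding, for every point of $F$, an edge between the two copies of that point.

Choose $m$ greater than the genus of $E_y$. If $F=me^-$, we can slide both ends of the $m$ new edges to $p$ by Lemma \ref{slide}. Hence,
$$\Delta_q(D_s,me^-)\ \sim\ \Delta_q(D_s)\vee h_2\,,$$
where $h_2$ is a contracted rational curve with $m$ nodes. By Riemann-Roch, $me^-$ is linearly equivalent to an effective divisor $F$ containing $e^+$. By Lemma \ref{pencil},
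$$\Delta_q\vee h_1\vee h_2\ \sim\ \Delta_q(D_s,F)\,.$$
The same choices give the same relation with the marking at $q'$.

In the last diagram, $q$ is joined to $q'$ by a path of three edges passing through the two copies of $e^+$. We slide the marking along these edges by Lemma \ref{slide} and conclude with $h=h_1\vee h_2$.
\end{proof}

For a connected diagram $\Delta$ with the root as its only marking, let
$$\langle\Delta\rangle\in\sG(X)$$
be the associated class.

\begin{corollary}\label{edge}
Suppose $Y$ is nonsingular and $\Delta$ remains connected after removal of the edge $(u,v)$. Then $\langle\Delta\rangle$ is unchanged if $(u,v)$ is replaced by any edge with the same image in $X$.
\end{corollary}

\begin{proof}
Cut the edge into two markings, move each by Proposition \ref{marking}, and glue.
\end{proof}

\subsection{Additivity}

Let $\mathsf F$ be the free abelian group generated by the points $y\in X$ and by the isomorphism classes of maps $Y\to X$ from nonsingular connected projective curves. To a map $f:C\to X$ from a nodal curve, possibly disconnected, we associate
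$$\{C\}=\sum_i \widetilde C_i+\sum_{\text{nodes }\nu} f(\nu)\ \in\ \mathsf F\,,$$
where the $\widetilde C_i$ are the components of the normalization.

\begin{proposition}\label{additive}
There is a unique homomorphism $\mu:\mathsf F\to\sG(X)$ satisfying
$$\langle f\rangle=\mu\big(\{C\}+x\big)$$
for every map $f:(C,p)\to X$ from a connected nodal curve with $f(p)=x$.
\end{proposition}

\begin{proof}
We first show that $\langle f\rangle$ depends only upon $\{C\}$. Let $\Delta$ and $\Delta'$ be connected diagrams on the same nonsingular curve $Y\to X$, with roots $p$ and $p'$ and edges
$$\epsilon_1,\ldots,\epsilon_r\quad\text{and}\quad\epsilon'_1,\ldots,\epsilon'_r\,,$$
where $\epsilon_i$ and $\epsilon'_i$ have the same image. Let $\Theta$ be a second copy of $\Delta$, with root $p^\flat$, to which we add a loop at $p^\flat$ and a loop at one end of each edge. We form $\Delta\vee\Theta$ and $\Delta'\vee\Theta$ using the edges $(p,p^\flat)$ and $(p',p^\flat)$, and keep $p^\flat$ as the root.

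By Corollary \ref{edge}, in both diagrams we can move the $r+1$ added loops to the positions
$$\epsilon_1,\ldots,\epsilon_r,\ (p,p^\flat)\,.$$
These edges, together with the remaining edges of $\Theta$, already connect all the components. We may therefore apply Corollary \ref{edge} again to move each $\epsilon'_i$ to $\epsilon_i$ and $(p',p^\flat)$ to $(p,p^\flat)$. We obtain $\langle\Delta\vee\Theta\rangle=\langle\Delta'\vee\Theta\rangle$, and hence $\langle\Delta\rangle=\langle\Delta'\rangle$.

Joining two diagrams at their roots adds one edge over $x$. So the elements $\{C\}+x$ of diagrams form a subsemigroup $\mathsf S\subset\mathsf F$ on which the class in $\sG(X)$ is well defined and additive. (For a diagram on a nonsingular curve, the edges play the role of the nodes.) It remains to see that $\mathsf S$ generates $\mathsf F$. Let $y\in X$, and let $Y\to X$ be a nonsingular connected curve with a point over $y$. Then
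$$E_y+x\,,\qquad E_y+y+x\,,\qquad E_y+Y+y+x$$
lie in $\mathsf S$: take $E_y$ rooted at $e^-$, and add at $e^+$ either nothing, a loop, or an edge to $Y$. The successive differences are $y$ and $Y$.
\end{proof}

We write $\mu(C)$ for $\mu(\{C\})$. Let $\PP^1_y$ be a line contracted to $y$. Attaching $\PP^1_y$ by one edge does not change the stabilization of a curve, so
\begin{equation}\label{line}
\mu(\PP^1_y)+\mu(y)=0\,.
\end{equation}

\section{Curves of arbitrary genus}\label{arbitrary}

\subsection{Rational families}

The class $\mu(C)$ requires neither a root nor connectedness. It satisfies a form of the double point relation of \cite{LP}.

\begin{lemma}\label{families}
\begin{enumerate}
\item[(i)] The function $y\mapsto\mu(y)$ is linear on $X$.
\item[(ii)] Let $\mathcal C\to U$ be a flat projective family of nodal curves over an open set $U\subset\PP^1$, with a map to $X$. Then $\mu(\mathcal C_t)$ is independent of $t\in U$.
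\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD\to U$ be a finite map from a nonsingular curve, let $\gamma:\cD\to X$ be a morphism, and let $t_0,t_1\in U$. Apply Lemma \ref{connect} to the images of $\cD_{t_0}$ and $\cD_{t_1}$. After shrinking $U$ around $t_0$ and $t_1$, we have $\gamma(\cD)\subset\Omega$.

For $t\in U$, consider the diagram consisting of $\PP^1_x$ with a root $p$ and, for each $c\in\cD_t$, a copy of $E_{\gamma(c)}$ with an edge $(p,e^-)$. By Lemma \ref{pencil} and Proposition \ref{additive},
\begin{equation}\label{sum1}
\sum_{c\in\cD_t}\mu(E_{\gamma(c)})
\end{equation}
is independent of $t$. After adding a loop at each point $e^+$, we find that
\begin{equation}\label{sum2}
\sum_{c\in\cD_t}\mu(\gamma(c))
\end{equation}
is also independent of $t$, which proves (i).

For (ii), let $\cD\subset\mathcal C$ be a general relatively very ample divisor. After shrinking $U$ around $t_0$ and $t_1$, the curve $\cD$ is finite and \'etale over $U$, avoids the nodes, and meets every component of every fibre. Add $\mathcal C_t$ to the above diagram, with edges $(e^+,c)$ in place of the loops. The result is connected. Its class is the sum of $\mu(\mathcal C_t)$, \eqref{sum1}, \eqref{sum2}, and a constant. The class is independent of $t$ by Lemma \ref{pencil}.
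\end{proof}

\subsection{Proof of Theorem \ref{group}}

By Lemma \ref{families}(i), $\mu$ defines a homomorphism $A_0(X)\to\sG(X)$. Let $\overline\sG$ be the cokernel, and let $\overline\mu(C)$ be the image of $\mu(C)$ in $\overline\sG$. Then $\overline\mu(C)$ is a sum over the components of the normalization of $C$. Contracted rational components contribute $0$ by \eqref{line}. The proof proceeds as follows:
\begin{enumerate}
\item[(1)] We show that $\overline\mu(C)$ depends only upon the cycle $f_*[C]$.
\item[(2)] We show that it depends only upon the class of the cycle in $A_1(X)$.
\item[(3)] We detect $A_0(X)$ in $K$-theory.
\end{enumerate}

\vspace{8pt}
\noindent\textbf{Step 1.} Let $\varphi:Y\to Z$ be a map of degree $d\geq1$ between nonsingular connected projective curves, and let $Z\to X$ be any morphism. We claim
\begin{equation}\label{cover}
\overline\mu(Y)=d\,\overline\mu(Z)\,.
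\end{equation}
Following \cite{KT}, let $r:Y\to\PP^1$ be a general pencil in a complete linear series of large degree. Then $(\varphi,r)$ maps $Y$ birationally onto a nodal curve
$$Y'\subset Z\times\PP^1\,.$$
Indeed, $r$ is unramified and injective on the finite ramification locus of $\varphi$. Away from this locus, a tangency of two branches or a triple point imposes two conditions on $r$, while the pairs and triples of points in a fibre of $\varphi$ vary in one parameter.

We have $\OO(Y')=\mathcal L\boxtimes\OO(d)$, where $\deg\mathcal L=\deg r$ is large. Hence, $Y'$ is linearly equivalent to a nodal curve consisting of $d$ distinct copies of $Z$ and $\deg\mathcal L$ distinct lines $\{z\}\times\PP^1$. These lines are contracted in $X$. Lemma \ref{families}(ii), applied to the nodal members of the pencil spanned by the two curves, yields \eqref{cover}.

If $Y\to X$ is constant, we may take $Z=\PP^1$ and obtain $\overline\mu(Y)=0$. Otherwise, we take $Z$ to be the normalization of the image. So $\overline\mu$ factors through the group of $1$-cycles of $X$.

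\vspace{8pt}
\noindent\textbf{Step 2.} The $1$-cycles rationally equivalent to $0$ are generated by the push-forwards to $X$ of the divisors
$$r^*(0)-r^*(\infty)\,,$$
where $S$ is a nonsingular projective surface with a map to $X$ and $r:S\to\PP^1$ is a surjective morphism. Semistable reduction at both $0$ and $\infty$ is achieved by a base change $t\mapsto t^m$. The new base is again $\PP^1$. We obtain a family of nodal curves over an open set containing $0$ and $\infty$, whose fibres at these two points push forward to $r^*(0)$ and $r^*(\infty)$. By Lemma \ref{families}(ii) and Step 1, we have a homomorphism
$$\overline\mu:A_1(X)\to\overline\sG\,,$$
which is surjective by Proposition \ref{additive}.

\vspace{8pt}
\noindent\textbf{Step 3.} By Lemma \ref{linear}, the formulas
$$\mathsf c\langle f\rangle=f_*[C]\,,\qquad \mathsf k\langle f\rangle=[Rf_*\OO_C]-[\OO_x]$$
define homomorphisms from $\sG(X)$ to $A_1(X)$ and $K_0(X)$. Using the normalization sequence and the three diagrams at the end of the proof of Proposition \ref{additive}, we find
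\begin{equation}\label{values}
\mathsf c(\mu(Y))=f_*[Y]\,,\qquad \mathsf c(\mu(y))=0\,,\qquad \mathsf k(\mu(y))=-[\OO_y]\,.
\end{equation}
By the first two equations, $\mathsf c$ induces a left inverse to the surjection $\overline\mu$. Hence $\overline\sG\cong A_1(X)$. By the third equation and Lemma \ref{roitman}, $A_0(X)\to\sG(X)$ is injective.

Finally, attaching a contracted rational curve with one node over $y$ changes the class by $\mu(\PP^1_y)+2\mu(y)=\mu(y)$. \qed

\subsection{Proof of Theorem \ref{main}}

Certainly (iii) implies (ii). By Lemma \ref{linear} and the additivity of $\mathsf c$ and $\mathsf k$, (ii) implies (i). Assume (i). By Theorem \ref{group},
$$\langle f\rangle-\langle f'\rangle=\mu(z)$$
for some $z\in A_0(X)$. By \eqref{values}, the class of $z$ in $K_0(X)$ vanishes, so $z=0$ by Lemma \ref{roitman}. Therefore $\langle f\rangle=\langle f'\rangle$, which is (iii). \qed

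\vspace{8pt}
Without the hypothesis in $K$-theory, the Euler characteristic of \eqref{values} still shows that $\deg z$ is the difference of the genera. We record the consequence.

\begin{corollary}\label{trivial}
Suppose $A_0(X)\cong\ZZ$. Then $f,f'\in\oM_{g,\beta}$ become $R$-equivalent after attaching a common tail if and only if $f_*[C]=f'_*[C']$ in $A_1(X)$.
\end{corollary}

\section{Rationally connected threefolds}\label{uniform}

\subsection{Uniform tails}

The tail in Theorem \ref{main} depends upon $f$ and $f'$. We now show that countably many tails suffice. The method, completing a moduli point to a linear section, is that of \cite[Proposition 7.1]{PS}, where it is credited to Kresch.

\begin{proposition}\label{divide}
For every $X$ and every $(g,\beta)$, there is a rooted curve $k_{g,\beta}$ with the following property: for each $h\in\oM_{g,\beta}$, there is a rooted curve $h'$ satisfying
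$$h\vee h'\sim k_{g,\beta}\,.$$
\end{proposition}

\begin{proof}
There are finitely many irreducible projective varieties which carry families of rooted curves and together surject onto $\oM_{g,\beta}$. It suffices to treat one of them, $W$, since we can then join the resulting curves by $\vee$. We may assume $N=\dim W>0$.

Choose a finite surjection $\pi:W\to\PP^N$ and a point $b\in\PP^N$ over which $\pi$ is \'etale. Let
$$k=\bigvee_{w\in\pi^{-1}(b)}h_w\,.$$
Given $w\in W$, let $\ell$ be a line through $b$ and $\pi(w)$. Every component of $\pi^{-1}(\ell)$ has dimension at least $1$, and so dominates $\ell$. Let $\cD\to\ell$ be the normalization of the reduced preimage. By Lemma \ref{pencil}, the curves $\bigvee_{c\in\cD_t}h_c$ for $t\in\ell$ are all $R$-equivalent. For $t=b$, we obtain $k$. For $t=\pi(w)$, one of the factors is $h_w$.
\end{proof}

\subsection{Proof of Theorem \ref{threefold}}

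Since $X$ is rationally connected, $A_0(X)\cong\ZZ$. By results of Bloch-Srinivas \cite{BS} and Murre \cite{Mu}, the Abel-Jacobi map of such a threefold is an isomorphism from the homologically trivial classes in $A_1(X)$ to $J(X)$, see \cite{V2}. The implication from left to right then holds for every $h$ by Lemma \ref{linear}.

For the converse, let
$$\Sigma\subset\oM_{g,\beta}\times\oM_{g,\beta}$$
be the set of pairs for which $\mathsf{AJ}(f_*[C]-f'_*[C'])=0$. The moduli space is covered by finitely many nonsingular projective varieties carrying families, and the Abel-Jacobi map is a morphism on each. Hence, $\Sigma$ is Zariski closed.

Let $k_1,k_2,\ldots$ be the curves of Proposition \ref{divide} for all genera and classes. Let $\Sigma_i$ be the set of pairs satisfying
$$f\vee k_i\sim f'\vee k_i\,.$$
If $f\vee h\sim f'\vee h$, the relation persists after attaching $h'$ as well. By Corollary \ref{trivial} and Proposition \ref{divide},
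$$\Sigma=\bigcup_i\Sigma_i\,.$$
In a projective scheme, the pairs of points joined by a connected union of rational curves of bounded degree form a closed set. So each $\Sigma_i$ is a countable union of closed sets. Since $\CC$ is uncountable, each of the finitely many irreducible components of $\Sigma$ lies in a single $\Sigma_i$. We obtain $h$ by joining the corresponding curves $k_i$. \qed

\section{Rational curves}\label{rational}

\subsection{Relations in genus 0}

In this section, all groups are $\QQ$-vector spaces. The linearity of a function on a curve can then be checked on a finite cover. We will use the nilpotence theorem of Voevodsky \cite{Voe} and Voisin \cite{V1} in the following form: \emph{if $\zeta$ is a $0$-cycle of degree $0$ on a connected projective scheme $M$, then}
\begin{equation}\label{nil}
\zeta^{\times n}=0\in A_0(M^n)_\QQ\quad\text{for } n\gg0\,.
\end{equation}
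The statement reduces to the case of nonsingular curves, since $\zeta$ is a sum of push-forwards of cycles of degree $0$ from such curves.

Consider the vector space with basis the isomorphism classes of nonconstant maps $\PP^1\to X$. For a map $f$ of genus $0$, let $|f|$ be the sum of its noncontracted components. Define $\sR(X)$ to be the largest quotient in which $f\mapsto|f|$ is linear on all the coarse spaces $\oM_{0,0}(X,\beta)$ of unmarked stable maps with $\beta\neq0$. There is a cycle map
\begin{equation}\label{cyclemap}
\sR(X)\to A_1(X)_\QQ\,.
\end{equation}
Two $R$-equivalent maps have the same class in $\sR(X)$. Since the spaces $\oM_{0,0}(\PP^r,d)$ are irreducible and unirational, a map which factors through a curve of degree $d$ in a projective space $\PP^r\to X$ has the class of $d$ lines.

\begin{proposition}\label{presentation}
If $X$ is a conic tower, the cycle map \eqref{cyclemap} is an isomorphism.
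\end{proposition}

\begin{proof}
Conic towers are rationally connected by \cite{GHS}, so surjectivity follows from \cite{TZ}. We prove injectivity, which is clear for a point.

By weak factorization \cite{AKMW}, birational nonsingular projective varieties are related by a sequence of blow-ups and blow-downs of nonsingular projective varieties along nonsingular centers. By Sarkisov \cite[Theorem 1.13]{Sa}, a morphism with generic fibre a conic is birational to a flat morphism between nonsingular projective varieties all of whose fibres are plane conics. We therefore study morphisms
$$\pi:X\to B$$
which are either blow-ups or flat conic bundles, with $B$ rationally connected. Let $\sR_\pi\subset\sR(X)$ be the span of the maps contracted by $\pi$.

\vspace{8pt}
\noindent\textbf{Step 1.} We show that $\pi_*$ induces an isomorphism
\begin{equation}\label{quotient}
\sR(X)/\sR_\pi\ \cong\ \sR(B)\,.
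\end{equation}
Let $F\supset\CC$ be algebraically closed. The fibre of $\pi$ over an $F(u)$-point of $B$ is a projective space or a plane conic. It has an $F(u)$-point by Tsen's theorem. Any two such points are joined by a chain of copies of $\PP^1$ over $F(u)$, meeting at $F(u)$-points. (For a conic of rank $2$, join both to the vertex.)

Hence, every map $\PP^1\to B$ lifts to $X$. Suppose two lifts $g_0,g_1$ are the values at $s=0,1$ of one copy of $\PP^1$ over $\CC(u)$. We obtain a rational map
$$\PP^1_u\times\PP^1_s\dashrightarrow X$$
whose composition with $\pi$ is independent of $s$. The stable limit at $s=i$ consists of $g_i$ and of components contracted by $\pi$. So $|g_0|-|g_1|\in\sR_\pi$. Lifting therefore defines a map $\sigma$ from the generators of $\sR(B)$ to $\sR(X)/\sR_\pi$, and $\sigma|\pi f|=|f|$ for all $f$.

To see that $\sigma$ respects the relations, consider a family $f_\tau$ of genus $0$ stable maps to $B$ over a nonsingular projective curve $T$. After a finite cover of $T$, each noncontracted component of the generic fibre lifts to $X$, by the case $F=\overline{\CC(T)}$ above. The lifts extend to families $f_{i,\tau}$ of stable maps. By the uniqueness of stable limits,
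$$\sigma|f_\tau|=\sum_i\sigma|\pi f_{i,\tau}|=\sum_i|f_{i,\tau}|\,,$$
which is linear in $\tau$. We have proven \eqref{quotient}.

\vspace{8pt}
\noindent\textbf{Step 2.} Let $\pi$ be the blow-up along $Z$. The space $\sR_\pi$ is spanned by the lines in the fibres over $Z$. Lines in the same fibre have the same class, and lines can be chosen in a family over any nonsingular curve mapping to $Z$. So $\sR_\pi$ is a quotient of $A_0(Z)_\QQ$. By the blow-up formula \cite[Section 6.7]{Fu}, the composition
$$A_0(Z)_\QQ\to\sR_\pi\to\ker\big(\pi_*:A_1(X)_\QQ\to A_1(B)_\QQ\big)$$
is an isomorphism, so the second map is also. By \eqref{quotient}, the cycle map is injective for $X$ if and only if it is injective for $B$. Injectivity is therefore a birational property.

\vspace{8pt}
\noindent\textbf{Step 3.} Let $\pi$ be a flat conic bundle. By \eqref{quotient}, we need only show that the cycle map is injective on $\sR_\pi$.

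The fibres define a rational map from $B$ to the space of stable maps. Resolve it by a rationally connected variety. We see that all nonsingular fibres have the same class $\phi\in\sR(X)$, and that
$$|\ell|+|\ell'|=\phi$$
for every singular fibre $\ell+\ell'$. The space $\sR_\pi$ is spanned by $\phi$ and by the classes of these lines.

Since $X$ is nonsingular, $\pi$ has the local equation $uv=tw^2$ at a general point of each component $\{t=0\}$ of the discriminant. Every line in a fibre is a limit of lines over such points. Let $\Lambda$ be a resolution of the projective variety of lines, possibly disconnected or empty, with universal line
$$\rho:L\to\Lambda\,,\qquad j:L\to X\,.$$
Define $\theta$ to be the composition
$$A_1(X)_\QQ\xrightarrow{\ \rho_*j^*\ }A_0(\Lambda)_\QQ\longrightarrow\sR_\pi\,.$$
A nonsingular fibre is disjoint from $j(L)$, so is killed by $\theta$. For a general line $\ell$, the divisor $j(L)$ has two local branches, which contain $\ell$ and $\ell'$ and have degrees $-1$ and $1$ on $\ell$. Hence,
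$$\theta([\ell])=|\ell'|-|\ell|=\phi-2|\ell|\,.$$

By moving $0$-cycles on $\Lambda$, we can write any $\xi\in\sR_\pi$ as a combination of $\phi$ and general lines. If the cycle class of $\xi$ vanishes, applying $\theta$ shows $\xi\in\QQ\,\phi$. Since a fibre has positive degree, $\xi=0$.
\end{proof}

\subsection{Restoring the root}

For $y\in X$, consider the monoid of $R$-equivalence classes of genus $0$ curves rooted at $y$. Let $V_y$ be its group completion tensored with $\QQ$. We again write $\langle f\rangle$ for the class of a rooted curve. The function
\begin{equation}\label{lin0}
\oM_{0,\beta}\to V_x\,,\qquad f\mapsto\langle f\rangle
\end{equation}
is linear: given a family over a curve $\cD$ and a finite map $\cD\to\PP^1$, the curves $\bigvee_{c\in\cD_t}f_c$ are $R$-equivalent by Lemma \ref{pencil}.

The argument of Section \ref{moving} raises the genus, so we need a different method to forget the root.

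\begin{proposition}\label{root}
If $X$ is rationally connected, the map $V_x\to\sR(X)$ given by $\langle f\rangle\mapsto|f|$ is injective.
\end{proposition}

\begin{proof}
A \emph{path} from $x$ to $y$ is a genus $0$ stable map $P$ with two markings, mapping to $x$ and $y$. For $f$ rooted at $y$, let $P\cup f$ be obtained by gluing $f$ to the second marking. We view $P$ and $P\cup f$ as rooted at the first marking, and define
$$P_*\langle f\rangle=\langle P\cup f\rangle-\langle P\rangle\in V_x\,.$$

We claim that $P_*$ defines a linear map $V_y\to V_x$. The diagram of $(P\cup f)\vee(P\cup f')$ contains two copies of $P$ joined by an edge at their first markings. Since all components of $P$ are rational, Lemmas \ref{slide} and \ref{pencil} allow us to move both ends of the edge simultaneously to the second markings. We then slide $f'$ to the first copy and move the edge back. We obtain
$$(P\cup f)\vee(P\cup f')\ \sim\ \big(P\cup(f\vee f')\big)\vee P\,,$$
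which proves the claim. For paths from $x$ to $x$, concatenation corresponds to composition of the maps $P_*$. If both markings lie on one contracted component, $P_*$ is the identity.

By a theorem of Koll\'ar \cite{Ko}, there is an irreducible family $W\times\PP^1\to X$ which contracts $W\times\{0\}$ to $x$, and for which $W\times(\PP^1\setminus\{0\})\to X$ is dominant with geometrically irreducible generic fibre. Let $M$ be the closure of the associated family of paths $P_w$ in the coarse moduli space, with second evaluation map
$$M\to X\,.$$
All the fibres $M_y$ are connected by Zariski's connectedness theorem. By letting the second marking approach the first, we find $w_0\in M_x$ for which $(P_{w_0})_*$ is the identity.

Choose a subvariety $N\subset M$ which is generically finite of degree $d>0$ over $X$. The refined pullback \cite[Chapter 6]{Fu} yields classes
$$\zeta_y=\tfrac1d\,y^![N]\in A_0(M_y)_\QQ$$
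of degree $1$. By \eqref{lin0}, the function $w\mapsto(P_w)_*\langle f\rangle$ is linear on $M_y$. Evaluation on $\zeta_y$ defines
$$\Pi_y:V_y\to V_x\,.$$
For a genus $0$ map $f$ with a marking $c$, let
$$\lambda(f,c)=\Pi_{f(c)}\langle f,c\rangle\in V_x\,.$$

The function $\lambda$ is linear in families. Indeed, for a family over a nonsingular projective curve $T$ with evaluation map $\mathrm{ev}:T\to X$, the class
$$\tfrac1d\,\mathrm{ev}^![N]\in A_1(T\times_XM)_\QQ$$
restricts over each $\tau\in T$ to $\zeta_{\mathrm{ev}(\tau)}$. Its intersection with a principal divisor of $T$ is rationally trivial, and the function $(\tau,w)\mapsto(P_w)_*\langle f_\tau,c_\tau\rangle$ is linear by \eqref{lin0}.

In particular, $\lambda(f,c)$ is independent of $c$, since $c$ varies in a connected union of rational curves. Placing $c$ at a node and using the additivity of $\Pi_y$, we see that $\lambda$ is additive over the components of $f$. Therefore $\lambda$ factors through $\sR(X)$, and the composition
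$$V_x\to\sR(X)\xrightarrow{\ \lambda\ }V_x$$
equals $\Pi_x$.

It remains to show that $\Pi_x$ is injective. The cycle $\zeta=\zeta_x-[w_0]$ has degree $0$ on the connected scheme $M_x$. The vector $(\Pi_x-1)^n\langle f\rangle$ is the value on $\zeta^{\times n}$ of the function
$$(w_1,\ldots,w_n)\ \mapsto\ \langle P_{w_1}\cup\cdots\cup P_{w_n}\cup f\rangle-\langle P_{w_1}\cup\cdots\cup P_{w_n}\rangle\,,$$
which is linear on $M_x^n$. By \eqref{nil}, $\Pi_x$ is unipotent.
\end{proof}

\subsection{Proof of Theorem \ref{genus0}}

By Propositions \ref{presentation} and \ref{root}, the map
$$V_x\to A_1(X)_\QQ$$
is injective. So $\langle f\rangle-\langle f'\rangle$ is torsion in the group completion of the genus $0$ monoid, which is statement (i).

For (ii), the operation $\vee$ makes
$$\bigoplus_\beta A_0(\oM_{0,\beta})_\QQ$$
into a commutative $\QQ$-algebra. Invert the classes of all moduli points, and consider the unit
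$$\alpha=[f]/[f']\,.$$
By (i), $\alpha^m=1$. Since $f$ and $f'$ lie in the same connected component, $\alpha-1$ is nilpotent by \eqref{nil}. A unipotent element of finite order in a $\QQ$-algebra equals $1$. Hence, $[f]-[f']$ is annihilated by the class of some moduli point $h$. \qed

\subsection{Other targets}

The conic bundle structure was used only in Proposition \ref{presentation}. Theorem \ref{genus0} therefore holds for every variety for which the following question has a positive answer.

\begin{question}
Is $\sR(X)\to A_1(X)_\QQ$ injective for every rationally connected variety $X$?
\end{question}

We do not know the answer for a nonsingular quartic threefold. There, Theorem \ref{threefold} applies, but our tails have positive genus.

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki, and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

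\bibitem{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{Ca} A.-M. Castravet, \emph{Rational families of vector bundles on curves}, Internat. J. Math. \textbf{15} (2004), 13--45.

\bibitem{CM} R. Cohen and I. Madsen, \emph{Surfaces in a background space and the homology of mapping class groups}, in: Algebraic geometry (Seattle 2005), Proc. Sympos. Pure Math. \textbf{80}, Amer. Math. Soc., 2009.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq 23$}, Invent. Math. \textbf{90} (1987), 359--387.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GHS} T. Graber, J. Harris, and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--88.

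\bibitem{HRS} J. Harris, M. Roth, and J. Starr, \emph{Abel-Jacobi maps associated to smooth cubic threefolds}, arXiv:math/0202080.

\bibitem{HW} W. Hu and P. Wu, \emph{One-cycles on rationally connected varieties}, arXiv:2612.01264.

\bibitem{IM} A. Iliev and D. Markushevich, \emph{The Abel-Jacobi map for a cubic threefold and periods of Fano threefolds of degree 14}, Doc. Math. \textbf{5} (2000), 23--47.

\bibitem{Ko} J. Koll\'ar, \emph{Rationally connected varieties and fundamental groups}, in: Higher dimensional varieties and rational points (Budapest 2001), Bolyai Soc. Math. Stud. \textbf{12}, Springer, 2003.

\bibitem{KT} J. Koll\'ar and Z. Tian, \emph{Stable maps of curves and algebraic equivalence of 1-cycles}, arXiv:2302.07069.

\bibitem{Le} M. Levine, \emph{Zero-cycles and $K$-theory on singular varieties}, in: Algebraic geometry (Bowdoin 1985), Proc. Sympos. Pure Math. \textbf{46}, Amer. Math. Soc., 1987.

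\bibitem{LP} M. Levine and R. Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. \textbf{176} (2009), 63--130.

\bibitem{MZ} A. Marian and X. Zhao, \emph{On the group of zero-cycles of holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

\bibitem{MT} D. Markushevich and A. Tikhomirov, \emph{The Abel-Jacobi map of a moduli component of vector bundles on the cubic threefold}, J. Algebraic Geom. \textbf{10} (2001), 37--62.

\bibitem{Mu} J. P. Murre, \emph{Applications of algebraic $K$-theory to the theory of algebraic cycles}, in: Algebraic geometry (Sitges 1983), Lecture Notes in Math. \textbf{1124}, Springer, 1985.

\bibitem{PS} R. Pandharipande and J. Schmitt, \emph{Zero cycles on the moduli space of curves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Article 12.

\bibitem{Ro} A. A. Roitman, \emph{The torsion of the group of 0-cycles modulo rational equivalence}, Ann. of Math. \textbf{111} (1980), 553--569.

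\bibitem{Sa} V. G. Sarkisov, \emph{On conic bundle structures}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 371--408.

\bibitem{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{TZ} Z. Tian and H. R. Zong, \emph{One-cycles on rationally connected varieties}, Compos. Math. \textbf{150} (2014), 396--408.

\bibitem{Voe} V. Voevodsky, \emph{A nilpotence theorem for cycles algebraically equivalent to zero}, Internat. Math. Res. Notices (1995), 187--198.

\bibitem{V1} C. Voisin, \emph{Remarks on zero-cycles of self-products of varieties}, in: Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker, 1996.

\bibitem{V2} C. Voisin, \emph{Abel-Jacobi map, integral Hodge classes and decomposition of the diagonal}, J. Algebraic Geom. \textbf{22} (2013), 141--174.

\bibitem{V3} C. Voisin, \emph{Unirational threefolds with no universal codimension 2 cycle}, Invent. Math. \textbf{201} (2015), 207--237.

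\end{thebibliography}

\end{document}
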